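\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{definition}{Definition}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\N{{\mathbb N}}
\def\A{{\mathbb A}}\def\P{{\mathbb P}}\def\O{{\mathcal O}}
\def\J{{\mathcal J}}\def\m{{\mathfrak m}}\def\p{{\mathsf p}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Exact and Asymptotic Counts of Singular Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $\tau$ be a topological type of plane curve singularity, of codimension
$c$, and let $L$ be a sufficiently ample line bundle on a smooth complex
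projective surface $S$. How many curves in a general $c$-dimensional linear
subseries of $|L|$ have a point of type $\tau$? Write $D=c_1(L)$, and let
$c_1,c_2$ be the Chern classes of the cotangent bundle. The answer $N(\tau)$
is a linear combination of $D^2$, $Dc_1$, $c_1^2$ and $c_2$ with coefficients
depending only on $\tau$ \cite{Ka,LT,Re}. We study these coefficients as
$\tau$ varies.

Russell \cite{R3} expresses $N(\tau)$ as a Chern number on a subvariety of a
Hilbert scheme. Her method computes it for the types $x^a+y^b$ with
$a\le b\le 3a$. For the next two classes of monomial ideals, one of which
covers $3a<b\le4a$, she finds the relevant Chow rings but leaves open how to
find the Chern classes in general. Kazarian \cite{Ka} gives the answers in
small codimension. Kerner \cite{Ke} computes the so-called linear types
directly and gives a degeneration algorithm for any other given type. As he
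notes, the algorithm does not produce formulas for a whole series of types.

We prove three results. Theorem~\ref{toric} is a finite formula for the Chern
numbers of every ideal in Russell's two classes. It extends her range to
$b\le4a$ and requires only Gaussian elimination.

Theorem~\ref{closed} carries out that elimination for all $a$ at once when
$b=4a$, and gives a closed formula for $N(x^a+y^{4a})$. One might hope that
$N(x^{ra}+y^{rb})$ is always a quasi-polynomial in $r$. The formula shows that
it is not: the coefficient of $D^2$ in $N(x^a+y^{4a})$ is asymptotic to
$$\frac{168-128\,\zeta(3)}{81}\;a^{13}.$$

Theorem~\ref{asymptotic} shows what remains true for \emph{every} topological
type. Let $\tau_r$ be obtained from $\tau$ by multiplying all weights of its
Enriques diagram by $r$, and let $d$ be the number of free vertices other than
the root. Then there are constants $A_1,A_2,A_3>0$ and $A_4$ such that the
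coefficients of $D^2$, $Dc_1$, $c_1^2$ and $c_2$ in $N(\tau_r)$ are
$$(A_1+\varepsilon)r^{3d+4},\quad (A_2+\varepsilon)r^{3d+5},\quad
(A_3+\varepsilon)r^{3d+6},\quad (A_4+\varepsilon)r^{3d+6},$$
where each $\varepsilon$ is $O(\log r/r)$. This includes $x^{ra}+y^{rb}$ for
every ratio $b/a$, and it includes the Newton degenerate types. I know of no
earlier result on the growth of these numbers for general $\tau$.

We do not obtain an exact formula when $b>4a$; in particular we have none for
all the types $x^2+y^b$. Nor do we evaluate the constants $A_i$ in general.
The last section gives numerical examples.

\section{Preliminaries}

Let $R=\C[x,y]$ and $\m=(x,y)$. All our ideals contain a power of $\m$, so
automorphisms of $\C[[x,y]]$ act on them. The torus $T=(\C^*)^2$ acts on $x$
and $y$ with weights $\alpha$ and $\beta$.

Let $C_0$ be an irreducible closed subvariety, of dimension $d$, of the
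Hilbert scheme of such ideals of colength $n$. Assume that $C_0$ is invariant
under all automorphisms. Let $V$ be the bundle with fiber $R/I$ at $I$, and
define numbers $e_{ij}=e_{ji}$ by the equivariant integral
$$\Theta=\int_{C_0}c^T(V)=\sum_{i,j\ge0}e_{ij}\,\alpha^i\beta^j .$$
Let $C\to S$ be the associated bundle with fiber $C_0$, and let $V_L$ be the
tautological bundle of $L$ on $C$.

\begin{lemma}\label{number}
The degree of $c_{d+2}(V_L)$ on $C$ is
\begin{equation}\label{N}
\binom{n-d}{2}e_{00}D^2+(n-d-1)e_{10}Dc_1+e_{20}c_1^2+(e_{11}-2e_{20})c_2 .
\end{equation}
\end{lemma}

\begin{proof}
The structure group consists of jets of coordinate changes and of units, and
it retracts onto $GL_2\times\C^*$. So we may replace $V_L$ by $V\otimes L$.
Moreover $c(V)$ pushes forward to $\Theta$, with $\alpha,\beta$ the Chern
roots of the cotangent bundle. Now expand $c_{d+2}(V\otimes L)$.
\end{proof}

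Let $\Gamma$ be the minimal Enriques diagram of $\tau$, with weights $m_p$.
The clusters of points infinitely near the origin with diagram $\Gamma$, with
their points labelled by the vertices $p$, form a smooth irreducible variety
$U$. Its dimension $d$ is the number of free vertices other than the root. For
$t\in U$, let $v_p$ be the order of vanishing along the exceptional curve of
$p$. We use the following standard facts; see \cite{Ca}, \cite{KP} and
\cite[Appendix 5]{ZS}.

\begin{enumerate}
\item[(F1)] The complete ideal $I_t$ of the weighted cluster satisfies
$I_t^r=\{f: v_p(f)\ge ru_p\text{ for all }p\}$, with positive integers $u_p$
depending only on $\Gamma$. This power has diagram $r\Gamma$ and colength
$n_r=\sum_p\binom{rm_p+1}{2}$.
\item[(F2)] The map $t\mapsto I_t^r$ is a morphism to the Hilbert scheme. Its
fibers are the orbits of a free action of the finite group $\Aut\Gamma$.
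\item[(F3)] Any ideal defined by lower bounds on the $v_p$ is a product of the
simple complete ideals attached to the points $p$. If $p$ is not the root, the
general member of its simple ideal has only one tangent line, the direction of
$p$.
\item[(F4)] There is a constant $M$, depending only on $\Gamma$, such that
$v_p(f)\le M\ord f$ for all $f$.
\end{enumerate}

When $C_0$ is the closure of $\{I_t\}$, the number \eqref{N} is $N(\tau)$; see
\cite[\S4]{R3} and \cite[\S7.1]{Re}. We then write $e_{ij}(\tau)$. For the
type $x^a+y^b$ with $2\le a\le b$, the $I_t$ are the images under
automorphisms of
$$I_{a,b}=(x^ky^l: bk+al\ge ab),$$
and $d=\lceil b/a\rceil-1$. In this case $\tau_r$ is the type $x^{ra}+y^{rb}$.

\section{Chern Numbers on Alignment Correspondences}

The two classes in \cite{R3} are specified by measuring sequences, which
record the stabilizer of an ideal \cite{R1,R2}.

\begin{definition}
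A monomial ideal $I$ has {\it measuring sequence} $m(4,1)$ if its stabilizer
in $\Aut\C[[x,y]]$ is that of $(x,y^4)$. It has measuring sequence $m(3,2)$ if
its stabilizer is that of the pair $(x,y^3)$, $(x^2,y)$. In the two cases
respectively, let $\psi_{s,t}$ be the automorphism
$$(x,y)\mapsto(x-sy^2-ty^3,\;y),\qquad (x,y)\mapsto(x-sy^2,\;y-tx).$$
\end{definition}

If $3a<b\le4a$, the cluster of $I_{a,b}$ consists of the first four points of
$x=0$, possibly followed by satellites. So $I_{a,b}$ has measuring sequence
$m(4,1)$.

For an ideal $J$ and $w\in\R^2$, let $\ini_wJ$ be the span of the parts of
highest $w$-weight of the polynomials in $J$. It has the same colength as $J$.
For general $w$ it is a monomial ideal, found as follows. Choose $k$ with
$\m^k\subset J$ and list the monomials of degree less than $k$ by increasing
weight. The monomials outside $\ini_wJ$ are those that are independent of
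their predecessors in $R/J$.

For a monomial ideal $J$ put
$$E(J)=\prod_{x^ky^l\notin J}(1+k\alpha+l\beta).$$
The next theorem combines the toric structure found in \cite{R2} with
localization, used in the manner of \cite{ES}.

\begin{theorem}\label{toric}
Let $I$ have measuring sequence $m(4,1)$ or $m(3,2)$, and let $C_0$ be the
closure of its orbit. Let $w_1,\dots,w_m,w_{m+1}=w_1$ span the rays, in
counterclockwise order, of a complete rational fan in $\R^2$. Choose the fan
so that $\ini_w\psi_{1,1}(I)$ is a fixed ideal $J_i$ for general $w$ between
$w_i$ and $w_{i+1}$. Put $\xi=(\alpha,\beta)$ and
$$\Phi(\alpha,\beta)=\sum_{i=1}^m
\frac{\det(w_i,w_{i+1})}{\det(w_i,\xi)\det(\xi,w_{i+1})}\,E(J_i).$$
Then $\Phi$ is a polynomial, $d=3$, and
\begin{equation}\label{theta}
\Theta=\frac{\Phi(\alpha,\beta)-\Phi(\beta,\alpha)}{\beta-\alpha}.
\end{equation}
The same formula computes the integral of any polynomial in the Chern classes
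of $V$, if $E(J_i)$ is replaced by the value of that polynomial at $J_i$.
\end{theorem}

\begin{proof}
The orbit of $I$ maps to $\P^1$ by taking the linear part of the image of $x$.
The fiber over $\langle x\rangle$ is the plane of ideals $\psi_{s,t}(I)$. The
weights of $T$ on this plane are $2\beta-\alpha,\,3\beta-\alpha$ in the first
case and $2\beta-\alpha,\,\alpha-\beta$ in the second. Each pair is a basis of
the character lattice. So the $T$-orbit of $J=\psi_{1,1}(I)$ is free and dense
in the plane.

Our fan refines the normal fan of the weight polygon of the Pl\"ucker point of
$J$. Its toric surface therefore maps birationally onto $\overline{TJ}$, and
the $i$th fixed point goes to $J_i$. The equivariant multiplicity of that
point is the coefficient of $E(J_i)$ above \cite[\S\S4--5]{Br}. Hence
$\Phi=\int_{\overline{TJ}}c^T(V)$.

The closure of the orbit of $I$ in $\P^1\times C_0$ is birational to $C_0$. It
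is a $GL_2$-equivariant bundle over $\P^1$ with fiber $\overline{TJ}$. The
tangent weight of $\P^1$ at $\langle x\rangle$ is $\beta-\alpha$, so
localization on $\P^1$ gives \eqref{theta}. The argument does not depend on
the integrand.
\end{proof}

Let $\Phi_k$ be the part of $\Phi$ of degree $k$. Expanding \eqref{theta} gives
\begin{equation}\label{values}
\begin{aligned}
e_{00}&=\Phi_1(-1,1),& e_{10}&=\Phi_2(0,1)-\Phi_2(1,0),\\
e_{11}-2e_{20}&=-\Phi_3(-1,1),\quad& e_{20}&=\Phi_3(0,1)-\Phi_3(1,0).
\end{aligned}
\end{equation}

\section{Some Initial Ideals}

Here we take $I=I_{a,4a}=(x,y^4)^a$, so that $\psi_{1,1}(I)=J^a$ with
$J=(x-y^2-y^3,y^4)$. Put $h=x-xy-y^2$. Then $h,y$ are local coordinates, and
$J=(h,y^4)$ locally. Let $v$ be the valuation that is monomial in these
coordinates, with $v(h)=4$ and $v(y)=1$. Then $v(x)=2$ and
$$J^a=\{f:v(f)\ge4a\}.$$
The polynomials in the next lemma are modelled on the cluster variables of an
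affine cluster algebra of rank two \cite{SZ}.

\begin{lemma}\label{curves}
There are polynomials $G_0=y^2,G_1,G_2,\dots$ with $v(G_j)\ge2j+2$ and the
following property. For $j\ge1$, the monomials $x^ky^l$ of $G_j$ satisfy
$(j+2)k+jl\le j(j+2)$, and both $x^j$ and $y^{j+2}$ occur.
\end{lemma}

\begin{proof}
Let $g_0=y$, $g_1=x-y^2=h+xy$ and $g_{i+1}=xg_i-hg_{i-1}$. By induction
$v(g_i)\ge2i+1$ and
$$g_i=(-1)^iy^{i+1}+(\text{terms of degree at most }i),$$
since the two terms $xy^{i+1}$ in the recursion cancel. Setting $y=0$ shows
that $x^i$ has coefficient $1$ in $g_i$ for $i\ge1$. Put
$$G_{2i}=g_i^2,\qquad G_{2i+1}=g_ig_{i+1}+h^{i+1}.$$
The bound on $v$, the occurrence of $x^j$ and $y^{j+2}$, and the inequality
for even $j$ follow at once.

For $j=2i+1$, the inequality allows all monomials of degree at most $j$, those
of degree $j+1$ with $k\le i$, and $y^{j+2}$. The only other monomial in
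$g_ig_{i+1}$ or $h^{i+1}$ is $x^{i+1}y^{i+1}$. Its coefficients there are
$(-1)^i$ and $(-1)^{i+1}$, so it cancels.
\end{proof}

For $j\ge1$ let
$$\Delta_j=\Bigl\{(k,l)\in\N^2:\ \frac{j+1}{j}\,k+\frac{j}{j+1}\,l<2a\Bigr\}.$$
We will see that all these sets have the same size. Similar coincidences for
rational triangles are studied in \cite{CK}.

\begin{proposition}\label{fan}
Let $w$ be general.
\begin{enumerate}
\item In the cone spanned by $(-2,-1)$ and $(3,1)$, the exponents of the
monomials outside $\ini_wJ^a$ form the set $\Delta_1$.
\item In the cone spanned by $(j+1,j-1)$ and $(j+2,j)$, where $j\ge2$, they
form the set $\Delta_j$. Moreover $\Delta_j=\Delta_{2a}$ for $j\ge2a$.
\item In the cone spanned by $(1,1)$ and $(-2,-1)$, we have
$\ini_wJ^a=(x^2,y^2)^a$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the elements $x-y^2-y^3$ and $y^4$ of $J$ have initial monomials $x$
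and $y^4$. In (3), the elements $x^2$ and $h$ have initial monomials $x^2$ and
$y^2$. Both assertions follow, since $J^a$, $(x,y^4)^a$ and $(x^2,y^2)^a$ all
have colength $2a(a+1)$.

In (2), the initial monomial of $h$ is $xy$. By Lemma~\ref{curves}, that of
$G_j$ is $x^j$, and that of $G_i$ is $y^{i+2}$ for $i<j$. Put
$$\omega(k,l)=\Bigl\lfloor\frac{j+1}{j}\,k+\frac{j}{j+1}\,l\Bigr\rfloor .$$
Adding $j$ to $k$ adds $j+1$ to $\omega$, and adding $j+1$ to $l$ adds $j$. In
the box $0\le k<j$, $0\le l\le j$, we have $\omega=k+l$ if $l\le k$, and
$\omega=k+l-1$ if $l>k$.

We claim that each $x^ky^l$ is the initial monomial of a polynomial $f$ with
$v(f)\ge2\omega(k,l)$. In the box, take
$$f=h^lx^{k-l},\qquad f=h^ky,\qquad f=h^kG_{l-k-2}$$
for $l\le k$, $l=k+1$ and $l\ge k+2$ respectively. Outside the box, multiply
these by powers of $G_j$ and $G_{j-1}$. This proves the claim. So $\ini_wJ^a$
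contains every monomial with $\omega\ge2a$, that is, with exponent outside
$\Delta_j$.

It remains to count $\Delta_j$. The sum of $z^\omega$ over the box is
$$2\sum_{0\le l\le k<j}z^{k+l}=2\,\frac{(1-z^j)(1-z^{j+1})}{(1-z)(1-z^2)}.$$
Hence the sum over $\N^2$ is $2/((1-z)(1-z^2))$. Its first $2a$ coefficients
add up to $2a(a+1)$, which is the colength of $J^a$.

Finally, if $j\ge2a$, then $\Delta_j$ contains the points with $k+l<2a$ and
those with $k+l=2a$, $k<a$. There are $2a(a+1)$ of these, so it contains no
others.
\end{proof}

\begin{theorem}\label{closed}
Put $\ell_j=(j+2)\beta-j\alpha$ and
$$E_j=\prod_{(k,l)\in\Delta_j}(1+k\alpha+l\beta),\qquad E'=E\bigl((x^2,y^2)^a\bigr).$$
For every $a\ge2$, the number $N(x^a+y^{4a})$ is given by \eqref{N} and
\eqref{values}, with $n-d=2a^2+2a-3$ and
\begin{multline*}
\Phi=\frac{E_1}{(2\beta-\alpha)(3\beta-\alpha)}
+\frac{E'}{(\beta-\alpha)(2\beta-\alpha)}\\
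-\sum_{j=2}^{2a-1}\frac{2E_j}{\ell_{j-1}\ell_j}
-\frac{2E_{2a}}{(\beta-\alpha)\ell_{2a-1}} .
\end{multline*}
In particular, let $\epsilon_j$ be the third elementary symmetric function of
the numbers $l-k$, for $(k,l)\in\Delta_j$. Then
\begin{equation}\label{e00}
e_{00}=\frac{\epsilon_1}{3}-\sum_{j=1}^{\infty}\frac{\epsilon_j}{2j(j+1)} .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{fan}, we may apply Theorem~\ref{toric} with the rays
$$(-2,-1),\ (3,1),\ (4,2),\ \dots,\ (2a+1,2a-1),\ (1,1).$$
This gives $\Phi$. For \eqref{e00}, set $(\alpha,\beta)=(-1,1)$ in $\Phi_1$.
The term with $E'$ vanishes by symmetry. The last term is
$-\epsilon_{2a}/(4a)$, which equals the part $j\ge2a$ of \eqref{e00}.
\end{proof}

\begin{corollary}
For the type $x^a+y^{4a}$,
$$\lim_{a\to\infty}\frac{e_{00}}{a^9}=\frac{84-64\,\zeta(3)}{81}.$$
The coefficient of $D^2$ in $N(x^a+y^{4a})$ does not agree with a polynomial
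in $a$ on any infinite set of integers.
\end{corollary}

\begin{proof}
Each $\Delta_j$ has $2a(a+1)$ points, all with $|l-k|\le4a$. So
$\epsilon_j/a^9$ is bounded uniformly in $j$ and $a$. By Newton's identities,
$\epsilon_j=\frac16\bigl(\sum(l-k)\bigr)^3+O(a^7)$. For fixed $j$, put $s=1/j$
and $t=1/(j+1)$. Integration over the triangle gives
$\sum(l-k)\sim\frac43(s+t)a^3$. Since $st=s-t$,
$$st(s+t)^3=(s^4-t^4)+2(s^3+t^3)-2(s^2-t^2).$$
The sum of this over $j\ge1$ is $4\zeta(3)-3$. By dominated convergence in
\eqref{e00}, the limit is
$$\frac{32}{81}\Bigl(\frac98-\frac{4\zeta(3)-3}{2}\Bigr),$$
as claimed. The coefficient of $D^2$ is an integer asymptotic to $2a^4e_{00}$.
A polynomial with integer values at infinitely many integers has rational
coefficients, whereas $\zeta(3)$ is irrational \cite{Ap}.
\end{proof}

A zeta value also arises from an infinite sequence of toric blow-ups in
\cite{BKK}.

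\section{Vector Bundles from Powers of an Ideal}

Now let $\tau$ be arbitrary. The difficulty is that the bundles $V_r$ with
fibers $R/I_t^r$ need not all extend to one compactification of $U$. We
therefore compare them along every divisorial valuation of $K=\C(U)$, with
estimates uniform in the valuation. Implied constants never depend on $r$ or
on the valuation.

Let $I\subset K[x,y]$ be the ideal of the generic point of $U$, and choose
$\mu$ with $\m^\mu\subset I$. Order the exponents $\gamma=(k,l)$ of monomials
lexicographically, and measure distances with the norm $|\gamma|=|k|+|l|$. The
{\it first term} of a polynomial is its term of least exponent. Let $\Sigma_r$
be the set of exponents of first terms of elements of $I^r$.

\begin{definition}
Let $\nu$ be a divisorial valuation of $K$, with ring $\O_\nu$. For
$\gamma=(k,l)\in\Sigma_r$, let $\delta_r(\gamma)$ be the least value of
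$\nu(c)$ such that $cx^ky^l$ is the first term of an element of
$I^r\cap\O_\nu[x,y]$. For $\gamma\notin\Sigma_r$ put $\delta_r(\gamma)=\infty$.
\end{definition}

We have $\delta_r(\gamma)=0$ for $|\gamma|\ge\mu r$. Since first terms
multiply,
\begin{equation}\label{sub}
\delta_{r+s}(\gamma+\gamma')\le\delta_r(\gamma)+\delta_s(\gamma'),\qquad
\delta_r(\gamma+\gamma')\le\delta_r(\gamma)
\end{equation}
for all $\gamma,\gamma'\in\N^2$.

These numbers are the orders of certain divisors. Let $F_r$ be the space of
polynomials of degree less than $\mu r$. Let $\gamma_1<\gamma_2<\cdots$ be the
points of $\Sigma_r$ with $|\gamma|<\mu r$. Let $\Lambda_q$ be the subspace of
$I^r\cap(F_r\otimes K)$ whose elements have no exponent less than $\gamma_q$.

By a {\it model} we mean a smooth projective $T$-variety equivariantly
birational to $U$. For each $r$ there is a model $X$ on which the $\Lambda_q$
extend to subbundles of $F_r\otimes\O_X$. There $V_r=F_r/\Lambda_1$ is the
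pullback of the tautological bundle. Taking the coefficient of the monomial
with exponent $\gamma_q$ defines a nonzero map
$\Lambda_q/\Lambda_{q+1}\to\O_X$. Its zero divisor $Z_q$ is $T$-invariant, and
$$\nu(Z_q)=\delta_r(\gamma_q)\qquad\text{for every }\nu .$$
Indeed, $\Lambda_q\otimes\O_\nu$ is saturated in $F_r\otimes\O_\nu$, and terms
of degree at least $\mu r$ can be dropped from any element of $I^r$.

\begin{lemma}\label{bounded}
There is an effective $T$-invariant divisor $B$ on a model $X_0$ such that
$\delta_r(\gamma)\le r\,\nu(B)$ for all $\nu$, $r$ and $\gamma\in\Sigma_r$.
\end{lemma}

\begin{proof}
Let $I_p\subset K[x,y]$ be the simple ideal of the point $p$, and let $o_p$ be
its order. The line $x=0$ is not tangent to the generic cluster. So by (F3),
$y^{o_p}$ is the first term of an element of $I_p$. The construction above,
applied to $I_p$ and the exponent $(0,o_p)$, gives a divisor $B_p$. Put
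$B=(\ord I)\sum B_p$ on a common model.

Let $(k,l)\in\Sigma_r$. By (F1) and (F3), $(I^r:x^k)=\prod I_p^{k_p}$ for some
$k_p\ge0$. This ideal contains $I^r$ and an element of order at most $l$.
Hence $\sum k_po_p\le\min(l,\,r\ord I)$. Choose $f_p\in I_p\cap\O_\nu[x,y]$
with first term $c_py^{o_p}$, where $\nu(c_p)=\nu(B_p)$. Then
$$x^ky^{\,l-\sum k_po_p}\prod f_p^{k_p}$$
lies in $I^r$ and gives the required bound.
\end{proof}

The next lemma is an approximate converse to \eqref{sub}. The idea of using
multiplier ideals for such a uniform comparison comes from \cite{ELS}. We need
the following two theorems on smooth varieties \cite[\S\S9.5, 9.6]{La}.

The restriction theorem says that
$\J((f|_H)^{c})\subset\J(f^{c})\cdot\O_H$ for a smooth irreducible
hypersurface $H$ on which $f$ is not identically zero. Skoda's theorem on a
surface says that $\J(I^{r+1})\subset I^r$.

\begin{lemma}\label{root}
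For all $r,s\ge1$ and $\gamma\in\N^2$, we have
$s\,\delta_r(\gamma)\le\delta_{s(r+1)}(s\gamma)$.
\end{lemma}

\begin{proof}
Let $\gamma=(k,l)$, and let $f\in I^{s(r+1)}\cap\O_\nu[x,y]$ have first term
$cx^{sk}y^{sl}$. Choose a smooth affine variety $W$ with function field $K$ on
which $\nu$ is the order along a smooth divisor $\pi=0$. Shrink $W$ so that
the coefficients of $f$ are regular and $c$ is a unit times a power of $\pi$.
Consider $\J(f^{1/s})$ on $W\times\A^2$. On the generic fiber it is contained
in $\J(I^{r+1})$, and hence in $I^r$.

Write $f=x^{sk}f_1$ and $f_1(0,y)=y^{sl}f_2(y)$, so that $f_2(0)=c$. With
$e=\lfloor\nu(c)/s\rfloor$, we have $\pi^e\in\J(c^{1/s})$. By the restriction
theorem there is $g_2\in\J(f_2^{1/s})$ with $g_2(0)=\pi^e$. Then
$y^lg_2\in\J(f_1(0,y)^{1/s})$. By the restriction theorem again, there is
$g_1\in\J(f_1^{1/s})$ with $g_1(0,y)=y^lg_2$. Now $x^kg_1$ lies in
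$\J(f^{1/s})$ and has first term $\pi^ex^ky^l$. Thus $\delta_r(\gamma)\le e$.
\end{proof}

Let $P\subset\R^2$ be the closure of $\bigcup_r\frac1r\Sigma_r$. It is convex
and does not depend on $\nu$. It contains every $\xi\in\R_{\ge0}^2$ with
$|\xi|\ge\mu$. Put $\gamma_0=0$ and $Z_0=0$.

\begin{lemma}\label{estimates}
For $r\ge2$ the following hold.
\begin{enumerate}
\item[(a)] $\sum_{\gamma\in\N^2\setminus\Sigma_r}\gamma
=r^3\int_{\R_{\ge0}^2\setminus P}\xi\,d\xi+O(r^2)$.
\item[(b)] For each $\nu$ there is a number $\iota(\nu)$, independent of $r$,
such that $\sum_q\nu(Z_q)=r^3\iota(\nu)+O(\nu(B)\,r^2\log r)$.
\item[(c)] There are numbers $\theta_q$, independent of $\nu$, with
$\sum_q\theta_q=O(r^2\log r)$, such that
$|\gamma_q-\gamma_{q-1}|\le\theta_q$ and
$|\nu(Z_q)-\nu(Z_{q-1})|\le\theta_q\,\nu(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a rational interior point $\xi$ of $P$, put
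$\varphi(\xi)=\inf_s\delta_s(s\xi)/s$, over those $s$ for which $s\xi$ is
integral. This is a transform of the kind introduced in \cite{WN,BC}. By
\eqref{sub} it is finite and convex, and the infimum may be taken over
sufficiently divisible $s$. By Lemma~\ref{bounded}, $0\le\varphi\le\nu(B)$. So
$\varphi$ extends to a convex function on the interior of $P$, vanishing for
$|\xi|\ge\mu$. The definition and Lemma~\ref{root} give
\begin{equation}\label{sandwich}
r\,\varphi\Bigl(\frac\gamma r\Bigr)\le\delta_r(\gamma)\le
(r+1)\,\varphi\Bigl(\frac{\gamma}{r+1}\Bigr)
\end{equation}
whenever both arguments are interior points.

Consider lattice points $\gamma\in rP$ with $|\gamma|<\mu r$. Let
$\rho(\gamma)\le\mu r$ be the distance from $\gamma$ to the boundary of $rP$.
The relevant part of that boundary has length $O(r)$. Hence for $k\ge1$ there
are $O(kr)$ such points with $\rho\le k$. Call $\gamma$ {\it inner} if
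$\rho(\gamma)>2\mu+4$. Then $O(r)$ of the points are not inner, and
\begin{equation}\label{log}
\sum_{\gamma\text{ inner}}\frac1{\rho(\gamma)}=O(r\log r).
\end{equation}

Let $\gamma$ be inner. On the ball of radius $\rho/r$ about $\gamma/r$, the
function $\varphi$ is convex with values in $[0,\nu(B)]$. On the ball of half
that radius it therefore has Lipschitz constant $2\nu(B)r/\rho$. The point
$\gamma/(r+1)$ is within $\mu/r$ of the center. So \eqref{sandwich} shows that
$\gamma\in\Sigma_r$ and that
\begin{equation}\label{approx}
\delta_r(\gamma)=r\,\varphi(\eta/r)+O\bigl(\nu(B)\,r/\rho(\gamma)\bigr)
\qquad\text{whenever }|\eta-\gamma|\le2 .
\end{equation}

In particular $\Sigma_r$ differs from $rP\cap\N^2$ by $O(r)$ points, each of
size $O(r)$. This proves (a).

For (b), take $\iota(\nu)=\int_P\varphi$. Integrate \eqref{approx} over
$\eta\in\gamma+[0,1]^2$, sum over the inner points, and use \eqref{log}. There
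remain $O(r)$ points and a region of area $O(r)$. Both contribute
$O(\nu(B)r^2)$ by Lemma~\ref{bounded}.

For (c), all but $O(r)$ values of $q$ have $\gamma_q=\gamma_{q-1}+(0,1)$ with
both points inner. For these, \eqref{approx} lets us take
$\theta_q=1+O(r/\rho(\gamma_q))$. For the others, Lemma~\ref{bounded} lets us
take $\theta_q=O(r)$. Now apply \eqref{log}.
\end{proof}

We next turn equivariant integrals into ordinary ones. Fix $i,j\ge0$ and put
$m=d+i+j$. For a model $X$, let $\tilde X\to\P^i\times\P^j$ be the associated
bundle with fiber $X$ on which $\alpha$ and $\beta$ become the two hyperplane
classes. Equivariant bundles and invariant divisors on $X$ pass to $\tilde X$,
and we keep their names. The bundle $F_r$ becomes a sum of line bundles
$\O(k,l)$ with $k,l\ge0$, so all its quotients are globally generated. By (F2),
\begin{equation}\label{eij}
|\Aut\Gamma|\;e_{ij}(\tau_r)=\int_{\tilde X}c_m(V_r).
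\end{equation}

From now on all models dominate $X_0$. Fix a very ample divisor $A$ on
$\tilde X_0$ such that the classes $A-B$, $A-\alpha$ and $A-\beta$ are
effective. For a real divisor class $z$ on $\tilde X$, write $\|z\|\le s$ if
both $sA+z$ and $sA-z$ are effective.

\begin{lemma}\label{size}
Let $Q_1,\dots,Q_l$ be globally generated bundles on $\tilde X$ with
$\|c_1(Q_h)\|\le t_h$, and let $\|z\|\le s$. If $\sum k_h=m-1$, then
$$\Bigl|\int z\prod_h c_{k_h}(Q_h)\Bigr|\le s\prod_h t_h^{k_h}\int A^m .$$
\end{lemma}

\begin{proof}
By Kleiman's transversality theorem, a product of Schur classes of globally
generated bundles has nonnegative degree on every effective cycle. So we may
replace $z$ by $sA$. By Pieri's rule, $c_1^k-c_k$ is a nonnegative sum of
Schur classes, so we may replace each $c_{k_h}$ by $c_1^{k_h}$. Finally,
replace the factors $c_1(Q_h)$ by $t_hA$, one at a time.
\end{proof}

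Write $\lambda_r=c_1(V_r)$.

\begin{lemma}\label{big}
There is a constant $c>0$ such that $\int_X\lambda_r^d\ge c\,r^{3d}$ for all
large $r$.
\end{lemma}

\begin{proof}
We may assume $d\ge1$. Choose a point $t_0$ of an open set common to $X$ and
$U$. Put $s=\lfloor r/(2\max u_p)\rfloor$. Let $h$ be the dimension of the
space of polynomials of degree less than $r/(2M)$, with $M$ as in (F4).

Let $t\ne t_0$ be near $t_0$. By (F2), $I_t\ne I_{t_0}$. These ideals have the
same colength, so there are $g\in I_{t_0}$ and a point $p$ of the cluster $t$
with $v_p(g)\le u_p-1$. Then $v_p(g^{r+s})\le ru_p-r/2$. By (F4),
$g^{r+s}f\notin I_t^r$ for every nonzero $f$ of degree less than $r/(2M)$.
Thus $I_{t_0}^{r+s}\to R/I_t^r$ has rank at least $h$.

Consider the sections $f_1\wedge\dots\wedge f_{n_r}$ of $\det V_r$ with
$f_1,\dots,f_h\in I_{t_0}^{r+s}$ and the other factors arbitrary in $R$. We
have shown that near $t_0$ they have no common zero except possibly $t_0$.

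Let $\mathcal I$ be the ideal of the family $\{I_t\}$ on $U\times\A^2$, and
let $\mathfrak n$ be the ideal of the fiber over $t_0$. Then
$I_{t_0}\subset\mathcal I+\mathfrak n$, so
$I_{t_0}^{r+s}\subset\mathcal I^r+\mathfrak n^s$. Our sections therefore
vanish to order at least $hs$ at $t_0$. So $d$ general linear combinations of
them have an isolated common zero there, of multiplicity at least $(hs)^d$.
Since $\det V_r$ is globally generated, $\int\lambda_r^d\ge(hs)^d$
\cite[\S12.2]{Fu}. Finally, $hs$ grows like $r^3$.
\end{proof}

\begin{theorem}\label{asymptotic}
For every topological type $\tau$ and all $i,j\ge0$, there is a constant
$\kappa_{ij}>0$ such that
$$e_{ij}(\tau_r)=\kappa_{ij}\,r^{3(d+i+j)}
\Bigl(1+O\Bigl(\frac{\log r}{r}\Bigr)\Bigr).$$
Consequently the asymptotic formulas for $N(\tau_r)$ in the introduction hold,
with $\sigma=\frac12\sum_pm_p^2$ and
$$A_1=\tfrac12\sigma^2\kappa_{00},\quad A_2=\sigma\kappa_{10},\quad
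A_3=\kappa_{20},\quad A_4=\kappa_{11}-2\kappa_{20}.$$
\end{theorem}

\begin{proof}
We may assume $m\ge1$. Write $\chi(k,l)=k\alpha+l\beta$. The line bundle
$\Lambda_q/\Lambda_{q+1}$ has class $z_q=\chi(\gamma_q)-Z_q$, so
\begin{equation}\label{lambda}
\lambda_r=\sum_{\gamma\in\N^2\setminus\Sigma_r}\chi(\gamma)+\sum_qZ_q .
\end{equation}
By Lemma~\ref{bounded}, the first Chern classes of $F_r$ and of all the
bundles $Q_q=F_r/\Lambda_q$ have norm $O(r^3)$. Note that $V_r=Q_1$.

We first treat $\int\lambda_r^m$. Let $r'\ge r\ge2$. On a common model,
\eqref{lambda} and parts (a) and (b) of Lemma~\ref{estimates} give
$$\bigl\|\lambda_r/r^3-\lambda_{r'}/r'^3\bigr\|=O(\log r/r).$$
By Lemma~\ref{size}, the $m$th powers of these two classes differ by
$O(\log r/r)$. Hence there is a number $\kappa$ with
$$r^{-3m}\int_{\tilde X}\lambda_r^m=\kappa+O(\log r/r).$$

Since $I^r\subset\m^r$, equation \eqref{lambda} shows that
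$\lambda_r-c'r^3\alpha$ and $\lambda_r-c'r^3\beta$ are effective, for some
$c'>0$ and all large $r$. As $\lambda_r$, $\alpha$ and $\beta$ are nef,
$$\int_{\tilde X}\lambda_r^m\ge(c'r^3)^{i+j}\int_{\tilde X}\alpha^i\beta^j\lambda_r^d
=(c'r^3)^{i+j}\int_X\lambda_r^d .$$
So $\kappa>0$ by Lemma~\ref{big}.

It remains to compare $c_m(V_r)$ with $\lambda_r^m/m!$. Let $\p_k$ denote the
$k$th power sum of the Chern roots. By Newton's identities, the difference is
a fixed linear combination of products $\p_k(V_r)\,\Pi$. Here $k\ge2$, and
$\Pi$ is a monomial of degree $m-k$ in the Chern classes of $V_r$. We have
$\p_k(V_r)=\p_k(F_r)-\p_k(\Lambda_1)$.

The class $\p_k(F_r)$ is a polynomial in $\alpha,\beta$ with coefficients
$O(r^{k+2})$. So Lemma~\ref{size} gives $\int\p_k(F_r)\,\Pi=O(r^{3m-2})$. For
the other term, summation by parts with $z_0=0$ gives
$$\p_k(\Lambda_1)=\sum_qz_q^k=\sum_q(z_q-z_{q-1})\,\p_{k-1}(\Lambda_q).$$
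Since $k\ge2$, the class
$\p_{k-1}(\Lambda_q)=\p_{k-1}(F_r)-\p_{k-1}(Q_q)$ is a polynomial in the Chern
classes of $F_r$ and $Q_q$ with coefficients depending only on $k$. By
Lemma~\ref{estimates}(c), $\|z_q-z_{q-1}\|\le2\theta_q$. Lemma~\ref{size} now
gives
$$\int\p_k(\Lambda_1)\,\Pi=O\Bigl(r^{3(m-1)}\sum_q\theta_q\Bigr)
=O(r^{3m-1}\log r).$$
By \eqref{eij}, the first assertion holds with
$\kappa_{ij}=\kappa/(m!\,|\Aut\Gamma|)$. The second follows from
Lemma~\ref{number}, because $n_r=\sigma r^2+O(r)$.
\end{proof}

\section{Examples}

We evaluate Theorem~\ref{closed} in the first two cases. We describe each set
$\Delta_j$ by listing how many of its points have $k=0,1,2,\dots$.

\begin{example}
Let $a=2$, so that the singularity is $A_7$. The data are
$$\begin{array}{c|ccc}
j&1&2,3&\ge4\\ \hline
\Delta_j&8,4&6,4,2&5,4,2,1\\
\epsilon_j&2574&70&-90
\end{array}$$
Thus $e_{00}=\frac{2574}{12}-\frac{70}{8}+\frac{90}{8}=217$. Similarly,
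\eqref{values} gives $e_{10}=2570-370$, $e_{20}=10562-540$ and
$e_{11}-2e_{20}=-2058$. Therefore
$$N(x^2+y^8)=7812D^2+17600Dc_1+10022c_1^2-2058c_2 .$$
For plane curves of degree $k$ this is $12(651k^2-4400k+7002)$, which agrees
with the table in \cite{Ke}. It corrects the value $N_8=7272D^2+\cdots$
printed in the preprint \cite{R3}.
\end{example}

\begin{example}
Let $a=3$. The type $x^3+y^{12}$ has codimension $19$, and the data are
$$\begin{array}{c|ccccc}
j&1&2&3&4,5&\ge6\\ \hline
\Delta_j&12,8,4&9,7,5,3&8,7,5,3,1&8,6,5,3,2&7,6,5,3,2,1\\
\epsilon_j&75012&8444&1988&-84&-792
\end{array}$$
We find $e_{00}=5534$, $e_{10}=278250-52177$, $e_{20}=5028258-405608$ and
$e_{11}-2e_{20}=-1091554$. Therefore
$$N(x^3+y^{12})=1162140D^2+4521460Dc_1+4622650c_1^2-1091554c_2 .$$
\end{example}

\end{document}
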